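\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\eps{\varepsilon}

\title{\bf On the periods of the continued fraction expansions of
$\sqrt{n2^n+1}$ and $\sqrt{n!+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the period of the continued fraction of $\sqrt{f(n)}$ is
$\gg\sqrt{\log n}$ for almost all $n$, for a class of holonomic sequences $f$
containing $n2^n+1$ and $n!+1$. We use this to extend a theorem of Bugeaud and
Luca to power sums with arbitrary polynomial coefficients.
\end{abstract}

\section{Introduction}

Given a sequence $f(n)$ of positive integers, let $r(n)$ be the length of the
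period of the continued fraction of $\sqrt{f(n)}$, with $r(n)=0$ when $f(n)$
is a square. One expects $r(n)$ to be large unless some identity keeps it
small. Schinzel \cite{Sch} studied this question for polynomials. Corvaja and
Zannier \cite{CZ2} raised it for power sums
\begin{equation}\label{eq:f}
f(n)=\sum_{i=1}^{\ell}a_ib_i^n,
\end{equation}
where $b_1>\dots>b_\ell\ge1$ are integers and the $a_i$ are nonzero constants.

Bugeaud and Luca \cite{BL} proved that $r(n)\to\infty$ if neither
$\sqrt{f(2n)}$ nor $\sqrt{f(2n+1)}$ is exponentially close to a power sum with
rational coefficients. This is their Hypothesis (H), in the form given to it in
\cite{Scr}. Scremin \cite{Scr} showed, moreover, that a period which stays
bounded for infinitely many $n$ forces an expansion whose partial quotients are
power sums. Other algebraic functions of power sums are treated in \cite{FH},
and linear recurrences in a fixed quadratic field in \cite{KSS}.

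These works rest on the Subspace Theorem, applied with coefficients in a fixed
number field. Suppose now that the $a_i$ are polynomials in $n$, as for the
Cullen numbers $n2^n+1$. The main term of $\sqrt{f(n)}$ then contains the factor
$\sqrt{a_1(n)}$, which in general runs through infinitely many quadratic fields,
and the method no longer applies. The conclusion must change too, since
$f(n)=n4^n+1$ has $r(n)=1$ whenever $n$ is a square.

In this paper, we allow arbitrary polynomial coefficients. Our main tool is an
inequality with Roth's exponent for $\sqrt{f(n)}$, valid outside a set of $n$
which we bound with a power saving. Its proof does not use the Subspace Theorem.
It yields an explicit rate of growth for $r(n)$, and it applies to sequences such
as $n!+1$, which satisfy no linear recurrence with constant coefficients.

The idea of comparing several nearby values of $n$ is due to Berend and Osgood
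\cite{BO}, who applied it to the equation $P(x)=n!$. Bui, Pratt and Zaharescu
\cite{BPZ} obtained a power saving for that equation, and from them we take the
device of counting the zeros of one auxiliary determinant at many values of $n$.
Those papers concern approximation by integers. We have to deal with fractions
having large and unrelated denominators. For this we multiply the approximations
together and use the law of large numbers, as in Roth's proof \cite{Ro} and in
Chudnovsky's graded Pad\'e approximations \cite{Ch}.

The constants $c_0,c_1,\dots,C_1$ are positive. They depend only on $f$, as do
the constants implied by $O$ and $\ll$ in our theorems. ``Almost all'' refers to
natural density.

\section{Results}

We identify sequences which agree for large $n$, and call a sequence
{\it small} if it is $O(e^{-\delta n})$ for some $\delta>0$. Let $\cF$ be the ring
of sums \eqref{eq:f} in which $a_i=a_i(n)$ with $a_i\in\Q(z)$. An {\it integral
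part} of a real sequence $x$ is an $h\in\cF$ such that $x-h$ is small. There is
at most one. Put $x_0=x$ and, as long as $x_i$ has an integral part $h_i\ne x_i$,
put $x_{i+1}=1/(x_i-h_i)$. We say that $x$ has a {\it finite expansion over} $\cF$
if $x_i=h_i$ for some $i$, and a {\it periodic expansion over} $\cF$ if
$x_{s+1}=x_1$ for some $s\ge1$.

\medskip
{\bf Hypothesis (H$^*$).} {\it Neither $\sqrt{f(2n)}$ nor $\sqrt{f(2n+1)}$ has
a finite or periodic expansion over $\cF$.}
\medskip

For constant coefficients this is weaker than (H), which says that not even $h_0$
exists. The examples $f=h^2+1$ show that some hypothesis is needed.

\begin{thm}\label{thm:main}
Let $f(n)=\sum_{i=1}^{\ell}a_i(n)b_i^n$ be a sequence of positive integers, where
$a_i\in\Q[z]$ are nonzero, $b_1>\dots>b_\ell\ge1$ are integers, and $b_1\ge2$. If
$f$ satisfies Hypothesis {\rm(H$^*$)}, then $r(n)$ tends to infinity outside a set
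of density zero. More precisely:
\begin{itemize}
\item[(i)] If $a_1$ is a constant times a square in $\Q[z]$, then
$r(n)\to\infty$ with no exceptional set.
\item[(ii)] Otherwise, {\rm(H$^*$)} is automatic, and the conclusions of
Theorem~\ref{thm:rate} hold.
\end{itemize}
\end{thm}

Part (i) contains the theorem of \cite{BL}, and is obtained by adapting the
methods of \cite{CZ2,Scr}. The main novelty is (ii), which we prove in a wider
setting. Call a sequence $f$ of positive real numbers {\it admissible} if the
following hold for large $n$.
\begin{itemize}
\item[(a)] It is holonomic: $f(n+\ell)=\sum_{i=0}^{\ell-1}A_i(n)f(n+i)$ for some
$\ell\ge1$ and $A_i\in\R(z)$.
\item[(b)] We have $f(n)=u(n)+O(u(n)^{1-\kappa})$ for some $\kappa>0$, where
$u(n)>0$ and $u(n+1)=\theta\rho(n)u(n)$, with $\theta>0$, $\rho\in\Q(z)$ and
$1<\lim\theta\rho(n)\le\infty$.
\item[(c)] The function $\rho$ has a zero or a pole of odd order in $\C$.
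\end{itemize}
Examples are $n2^n\pm1$, the Catalan numbers, the derangement numbers (with
$u(n)=n!/e$), and $P(n!)$ for any polynomial $P$ of odd degree which is positive
at the factorials.

\begin{thm}\label{thm:rate}
Let $f$ be an admissible sequence of integers. If $2\le R\le c_1\sqrt{\log L}$,
then any interval of length $L$ contains
$$
O\left(L^{1-c_2(\log R)/R^2}\right)
$$
positive integers $n$ with $r(n)\le R$. In particular, $r(n)>c_1\sqrt{\log n}$
for all $n\le L$ with $O(L/\log L)$ exceptions.
\end{thm}

This is deduced from the following approximation theorem.

\begin{thm}\label{thm:roth}
Let $f$ be admissible and $0<\eps\le1/2$. Any interval of length $L\ge1$ contains
$O\bigl(\eps^{-2}L^{1-c_3\eps^2/\log(1/\eps)}\bigr)$ positive integers $n$ for which
there are integers $p,q$ with
\begin{equation}\label{eq:roth}
\left|\sqrt{f(n)}-\frac pq\right|\le\frac1{q^{2+\eps}f(n)^{\eps}},
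\qquad 1\le q\le f(n)^{1/\eps}.
\end{equation}
\end{thm}

\section{Preparations}

We write $\|\cdot\|$ for the Euclidean norm. Theorems~\ref{thm:rate} and
\ref{thm:roth} require only the following classical facts.

\begin{itemize}
\item[(F1)] If $g_1,\dots,g_M\in\C(z)^*$ and no $g_i/g_j$ with $i\ne j$ is a
square in $\C(z)$, then $\sqrt{g_1},\dots,\sqrt{g_M}$ are linearly independent
over $\C(z)$.
\item[(F2)] The Wronskian of $s$ linearly independent holomorphic functions on a
disc is not identically zero. If a nontrivial linear combination of them
vanishes to order $k$ at a point, then the Wronskian vanishes there to order at
least $k-s+1$.
\item[(F3)] The series $(1+4X)^{1/2}$ belongs to $\Z[[X]]$.
\item[(F4)] For $\tau>0$, at most $2^m\exp(-2\tau^2m)$ subsets of $\{1,\dots,m\}$
have fewer than $(1/2-\tau)m$ elements (Hoeffding's inequality).
\end{itemize}

For Theorem~\ref{thm:main}\,(i), we also need the Subspace Theorem of Schmidt and
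Schlickewei (see \cite[Chapter 7]{BG}). Here $\cH$ is the projective height.

\begin{lem}\label{lem:ST}
Let $M\ge2$, $\eps>0$, and let $\cS$ be a finite set of places of $\Q$ containing
$\infty$. For $v\in\cS$, let $L_{1,v},\dots,L_{M,v}$ be independent linear forms in
$M$ variables, with real algebraic coefficients if $v=\infty$ and rational
coefficients otherwise. The nonzero vectors ${\bf x}$ of $\cS$-integers with
$$
\prod_{v\in\cS}\prod_{i=1}^M|L_{i,v}({\bf x})|_v\le\cH({\bf x})^{-\eps}
$$
lie in finitely many proper subspaces of $\Q^M$.
\end{lem}

\section{Proofs}

Our first lemma says that an integer vector whose coordinates have been divided
by independent square roots is rarely close to a prescribed subspace of small
dimension. No arithmetic condition is imposed on the subspace.

\begin{lem}\label{lem:key}
Let $M,d,k,\Gamma,\Delta,N$ be positive integers with
$$
N\ge2^{12},\qquad\Gamma\ge10,\qquad k\le\frac{M}{54\Gamma^2},\qquad\Delta\ge M^2d^2 .
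$$
Let $g_1,\dots,g_M\in\Z[z]$ have degree at most $d$ and satisfy the assumption of
{\rm(F1)}. Suppose that $g_i(N)>0$, and that $0<|g_i(z)|\le N^d$ for
$|z-N|\le N/2$. Let $W(n)\subset\R^M$ be spanned by the values at $n$ of $k$ fixed
vectors in $\R[z]^M$ of degree at most $d$.

Then there are at most $3M^2d^2$ integers $n\in[N,N+\sqrt N]$ for which there exist
integers $v_1,\dots,v_M$ with $0<|v_i|\le N^{\Gamma\Delta}$ such that the vector
${\bf w}=(v_i/\sqrt{g_i(n)})_i$ is at distance at most $N^{-10\Delta}$ from $W(n)$.
\end{lem}

\begin{proof}
For ${\bf w}\in\R^M$, put
$$
{\bf w}^{(n)}=(w_in^\nu)_{1\le i\le M,\ 0\le\nu<d}\in\R^{Md}.
$$
Let $V$ be the span of all ${\bf w}^{(n)}$ with $n\in\Z$ and ${\bf w}\in W(n)$. It is
spanned by the values of $k$ polynomial vectors of degree less than $2d$, so
$$
\dim V\le2dk\le Md/(27\Gamma^2).
$$

Let $\alpha_i$ be the holomorphic square root of $g_i$ on the disc $|z-N|\le N/2$
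which is positive at real points. Consider families of polynomials $P_{i\nu}$
in $z-N$, of degree less than $\Delta$, with integer coefficients of absolute value
at most $N^\Delta$. For ${\bf y}\in\R^{Md}$, set
$$
\Psi_{\bf y}(z)=\sum_{i,\nu}y_{i\nu}P_{i\nu}(z)\alpha_i(z)
=\sum_{j\ge0}\psi_j({\bf y})\left(\frac{2(z-N)}N\right)^j .
$$
On the disc we have
\begin{equation}\label{eq:crude}
|\Psi_{\bf y}(z)|\le MdN^{2\Delta+d}\|{\bf y}\|\le N^{3\Delta}\|{\bf y}\|.
\end{equation}
By Cauchy's estimate, the real numbers $\psi_j({\bf y})$ obey the same bound.

Let ${\bf y}$ run through an orthonormal basis of $V$, and let $0\le j<9\Gamma\Delta$.
The range of each $\psi_j({\bf y})$ is covered by $N^{3\Gamma\Delta}$ intervals of
length $N^{-2\Gamma\Delta}$. This gives at most
$N^{27\Gamma^2\Delta^2\dim V}\le N^{Md\Delta^2}$ boxes, whereas
$(N^\Delta+1)^{Md\Delta}$ families have all their coefficients in $[0,N^\Delta]$.
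Subtracting two families in the same box, we get a nonzero family with
$|\psi_j({\bf y})|\le N^{-2\Gamma\Delta}$ for all these $j$ and ${\bf y}$. We fix this
family.

If $|z-N|\le2\sqrt N$, then $|2(z-N)/N|\le N^{-1/3}$. For the basis vectors, this gives
$|\Psi_{\bf y}(z)|\le2N^{-2\Gamma\Delta}+2N^{3\Delta-3\Gamma\Delta}$. Hence
\begin{equation}\label{eq:fine}
|\Psi_{\bf y}(z)|\le4MdN^{-2\Gamma\Delta}\|{\bf y}\|
\qquad({\bf y}\in V,\ |z-N|\le2\sqrt N).
\end{equation}

Now let $n$ and ${\bf w}$ be as in the statement, and take ${\bf y}={\bf w}^{(n)}$.
We have $g_i(n)\ge1$, and the map ${\bf w}\mapsto{\bf w}^{(n)}$ has norm at most
$N^{2d}$. Projecting ${\bf w}$ orthogonally on $W(n)$, we may therefore write
${\bf y}={\bf y}'+{\bf y}''$ with ${\bf y}'\in V$,
$\|{\bf y}'\|\le N^{(\Gamma+1)\Delta}$ and $\|{\bf y}''\|\le N^{-9\Delta}$. By
\eqref{eq:crude} and \eqref{eq:fine},
\begin{equation}\label{eq:small}
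|\Psi_{\bf y}(z)|<N^{-5\Delta}\qquad(|z-n|\le1).
\end{equation}
On the other hand,
\begin{equation}\label{eq:arith}
\Psi_{\bf y}(z)=\sum_{i=1}^Mv_i\Bigl(\sum_{\nu<d}n^\nu P_{i\nu}(z)\Bigr)
\left(\frac{g_i(z)}{g_i(n)}\right)^{1/2}.
\end{equation}
Put $G=4\prod_ig_i(n)\le N^{2Md}$. Then $g_i(n+GX)/g_i(n)\in1+4X\Z[X]$. By (F3),
the coefficient of $(z-n)^j$ in $\Psi_{\bf y}$ lies in $G^{-j}\Z$. By
\eqref{eq:small} and Cauchy's estimate, it is zero for all $j\le5\Delta/(2Md)$.

Since no $v_i$ is zero, (F1) shows that \eqref{eq:arith} vanishes identically only
if $\sum_\nu n^\nu P_{i\nu}=0$ for every $i$. This happens for fewer than $d$ values
of $n$, which we discard.

From the functions $P_{i\nu}\alpha_i$, select a basis of their span. It has
$s\le Md$ elements and does not depend on $n$. In its Wronskian, multiply the
column of $P_{i\nu}\alpha_i$ by $g_i^s/\alpha_i$. All entries become polynomials of
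degree at most $\Delta+sd$, so we obtain a nonzero polynomial of degree at most
$s(\Delta+sd)\le2Md\Delta$. By (F2), it vanishes at each remaining $n$ to order at
least
$$
\frac{5\Delta}{2Md}-Md\ge\frac{\Delta}{Md}.
$$
Thus at most $2M^2d^2$ values of $n$ remain.
\end{proof}

Let $f$ be admissible, let $N$ be a large integer, and put
$\Lambda=\max_{N\le n\le2N}\log f(n)$. By (b), $\log u(n)$ has the order of $n$ or
of $n\log n$. Therefore $\Lambda\gg N$, and there is $c_0\le1$ such that
\begin{equation}\label{eq:c0}
\log f(n)\ge c_0\Lambda,\qquad\left|\frac{f(n)}{u(n)}-1\right|\le e^{-c_0\Lambda}
\qquad(N\le n\le2N).
\end{equation}
Let $0<\eta\le1/2$ and $t\ge0$, and assume that $B=t+\Lambda$ is at most
$\Lambda/\eta$. We call $n\in[N,2N]$ {\it $t$-special} if there are integers $p,q$
with
\begin{equation}\label{eq:special}
1\le q\le e^t,\qquad|q\sqrt{f(n)}-p|\le e^{-t-\eta B}.
\end{equation}

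\begin{lem}\label{lem:pattern}
There is a constant $C_1\ge2$ with the following property. Let
$m\ge C_1\eta^{-2}\log(1/\eta)$ be even, and let $1\le h_1<\dots<h_m\le H$ be
integers, where $\max\{2^m,H\}\le N^{1/20}$. Then there are $O(8^mH^2)$ integers
$n\in[N,N+\sqrt N]$ such that $n+h_1,\dots,n+h_m$ are all $t$-special.
\end{lem}

\begin{proof}
Since $1/\eta\le m\ll\log N$, we have $\eta\Lambda\gg N/\log N$. Write
$\rho=\rho_1/\rho_2$, where $\rho_1,\rho_2\in\Z[z]$ have positive leading
coefficients, and put
$$
F_j(z)=\prod_{0\le i<h_j}\rho_2(z+i),\qquad
G_j(z)=\prod_{0\le i<h_j}(\rho_1\rho_2)(z+i).
$$
Let $I$ run through the $M=\binom m{m/2}\ge2^m/(m+1)$ subsets of $\{1,\dots,m\}$
with $m/2$ elements, and put $g_I=\prod_{j\in I}G_j$. These polynomials have degree
$O(mH)$ and are positive at $N$. On the disc $|z-N|\le N/2$, they have no zeros and
are bounded by $N^{O(mH)}$.

By (c), $\rho_1\rho_2$ has roots of odd order. Let $\zeta$ be one with least real
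part. At $\zeta-h_j+1$, the order of $G_j$ is odd and the orders of
$G_1,\dots,G_{j-1}$ are even. If $I\ne I'$, taking for $j$ the largest element of
their symmetric difference shows that $g_I/g_{I'}$ is not a square.

Let $n$ be as in the statement, and put $\delta_j=f(n+h_j)/u(n+h_j)-1$. By (b),
\begin{equation}\label{eq:factor}
\frac{F_j(n)\sqrt{f(n+h_j)}}{\sqrt{G_j(n)}}=\sqrt{u(n)\theta^{h_j}}\,\sqrt{1+\delta_j}.
\end{equation}
Set $K=\lceil3/(c_0\eta)\rceil$ and
$$
y_j=\sqrt{u(n)\theta^{h_j}}\,\sum_{i=0}^K\binom{1/2}i\delta_j^i .
$$
We have $\sqrt{u(n)\theta^{h_j}}\le e^\Lambda/2$. By \eqref{eq:c0}, it follows that
$|y_j|\le e^\Lambda$ and that $y_j$ differs from \eqref{eq:factor} by at most
$e^{\Lambda-3B}$.

Let $(p,q)$ satisfy \eqref{eq:special} for $n+h_j$, and put $p_j=F_j(n)p$ and
$q_j=q$. Since $F_j(n)+1\le N^{O(H)}\le e^{\eta\Lambda/4}$, we get
$1\le p_j,q_j\le e^B$ and
\begin{equation}\label{eq:omega}
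\frac{p_j}{\sqrt{G_j(n)}}=q_jy_j+\omega_j,\qquad|\omega_j|\le e^{-t-\eta B/2}.
\end{equation}

We next describe how $y_j$ depends on $n$. Put $\xi_i=f(n+i)/u(n)$ for
$0\le i<\ell$. Iterating the recurrences in (a) and (b), we write $1+\delta_j$ as a
linear form in $\xi_0,\dots,\xi_{\ell-1}$. Its coefficients are rational functions of
$n$, with numerators of degree $O(H)$ and with a denominator $E$ of degree $O(H)$
common to all $j$. Hence
\begin{equation}\label{eq:Phi}
y_j=\lambda\,\Phi_j(n,\xi_0,\dots,\xi_{\ell-1}),\qquad\lambda=\sqrt{u(n)}/E(n)^K.
\end{equation}
The real polynomial $\Phi_j$ does not depend on $n$. It has degree $O(KH)$ in its
first variable and degree at most $K$ in the others.

Consider the integers $v_I=\prod_{j\in I}p_j\prod_{j\notin I}q_j$, which satisfy
$1\le v_I\le e^{mB}$. By \eqref{eq:omega},
\begin{equation}\label{eq:expand}
\frac{v_I}{\sqrt{g_I(n)}}=\sum_{J\subset I}\
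\Bigl(\prod_{j\in J}\omega_j\prod_{j\notin J}q_j\Bigr)\prod_{j\in I\setminus J}y_j .
\end{equation}
A term with $\#J=m/2-s$, where $0\le s\le\eta m/24$, has absolute value at most
$$
\exp\Bigl(-\Bigl(t+\frac{\eta B}2\Bigr)\Bigl(\frac m2-s\Bigr)
+t\Bigl(\frac m2+s\Bigr)+s\Lambda\Bigr)
\le e^{3sB-\eta mB/4}\le e^{-\eta mB/8}.
$$
As $I$ varies, all such terms together contribute a vector of norm at most
$4^me^{-\eta mB/8}\le e^{-\eta mB/10}$.

By (F4), there are at most $2^m\exp(-\eta^2m/288)$ other sets $J$. Fix one. The
factor in parentheses in \eqref{eq:expand} does not depend on $I$, and neither does
$\lambda^{\#(I\setminus J)}$. So, by \eqref{eq:Phi}, the contribution of $J$ is a
scalar multiple of the vector whose $I$th coordinate is
$\prod_{j\in I\setminus J}\Phi_j(n,\xi_0,\dots,\xi_{\ell-1})$ if $J\subset I$, and
$0$ otherwise. Expand this vector in monomials in the $\xi_i$. We conclude that
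$(v_I/\sqrt{g_I(n)})_I$ is within $e^{-\eta mB/10}$ of the span of the values at $n$ of
$$
k\le2^m\exp(-\eta^2m/288)\,(mK+1)^\ell
$$
fixed vectors in $\R[z]^M$, of degree $O(mKH)$.

We apply Lemma~\ref{lem:key} with a suitable $d\ll mKH\ll m^2H$ and
$$
\Delta=\left\lfloor\frac{\eta mB}{100\log N}\right\rfloor,\qquad
\Gamma=\left\lceil\frac{200}\eta\right\rceil .
$$
Then $e^{-\eta mB/10}\le N^{-10\Delta}$ and $e^{mB}\le N^{\Gamma\Delta}$. The
condition $\Delta\ge M^2d^2$ holds for large $N$, because $\Delta\gg N/\log N$ and
$M^2d^2\ll8^mH^2\le N^{1/4}$. The condition on $k$ follows from
$$
\exp(\eta^2m/288)\ge54\,\Gamma^2(m+1)(mK+1)^\ell .
$$
The right side is $m^{O(1)}$, so this is true when $C_1$ is large enough. The
number of $n$ is therefore at most $3M^2d^2\ll8^mH^2$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:roth}.}
Put $\eta=c_0\eps/3$, and let $m$ be the least even integer with
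$m\ge C_1\eta^{-2}\log(1/\eta)$. We first treat an interval $(N,N+L]$ with
$L\le\sqrt N$. We may assume that $N$ is large.

We claim that, for each $t$, this interval contains $O(L^{1-1/(20m)})$ integers
which are $t$-special. Let $\Theta=\lfloor L^{1/(20m)}\rfloor$. The claim is trivial
if $\Theta=1$. Otherwise put $H=m\Theta$, so that
$\max\{2^m,H\}\le\Theta^{2m}\le N^{1/20}$. Cover the interval by at most $L/H+1$
consecutive blocks $(n,n+H]$ with $N\le n\le N+L$. By Lemma~\ref{lem:pattern}, only
$O\bigl(\binom Hm8^mH^2\bigr)$ blocks contain $m$ or more $t$-special integers. The
total number of these integers is thus
$$
\ll m\Bigl(\frac LH+1\Bigr)+(8e\Theta)^mH^3\ll\frac L\Theta+\Theta^{12m}
\ll L^{1-1/(20m)},
$$
as claimed.

Suppose that \eqref{eq:roth} holds for some $n$ in the interval, and put
$a=\log q\le\Lambda/\eps$. By \eqref{eq:c0},
$$
|q\sqrt{f(n)}-p|\le\exp\bigl(-a-3\eta(a+\Lambda)\bigr).
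$$
Let $B$ be the least of the numbers $(1+\eta)^i\Lambda$, $i\ge0$, which is at least
$a+\Lambda$, and put $t=B-\Lambda\ge a$. Then
$B\le(1+\eta)(a+\Lambda)\le\Lambda/\eta$, and
$$
t+\eta B\le(1+\eta)^2(a+\Lambda)-\Lambda\le a+3\eta(a+\Lambda).
$$
So $n$ is $t$-special for one of $O(\eps^{-2})$ values of $t$. The interval
therefore contains $O(\eps^{-2}L^{1-1/(20m)})$ such $n$.

Given an arbitrary interval of length $L$, discard the integers up to $\sqrt L+1$.
Cover the rest by $O(L^{3/4})$ intervals $(N,N+\lfloor L^{1/4}\rfloor]$ with
$N\ge\sqrt L$. This gives the bound $O(\eps^{-2}L^{1-1/(80m)})$, and
$m\ll\eps^{-2}\log(1/\eps)$.
\qed

\medskip
\noindent{\it Proof of Theorem~\ref{thm:rate}.}
Put $\eps=(\log R)/(2R)$, so that $(1+\eps)^R\le\sqrt R\le1/(2\eps)$. We claim that
\eqref{eq:roth} is solvable whenever $r=r(n)\le R$. This is clear if $D=f(n)$ is a
square.

Otherwise, let $p_j/q_j$ be the convergents of $\sqrt D$, and suppose that
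\eqref{eq:roth} has no solution. Since $|\sqrt D-p_j/q_j|<1/(q_jq_{j+1})$, we have
$q_{j+1}<q_j(q_jD)^\eps$ whenever $q_j\le D^{1/\eps}$. Starting from $q_0=1$,
induction gives
$$
q_jD\le D^{(1+\eps)^j}\le D^{1/(2\eps)}\qquad(0\le j\le r).
$$
The $r$th partial quotient is then at most $q_r/q_{r-1}<\sqrt D$. But it equals
$2\lfloor\sqrt D\rfloor$. This proves the claim.

By Theorem~\ref{thm:roth}, the number of $n$ in question is
$O(R^2L^{1-2c_2(\log R)/R^2})$ for some $c_2$. Take $c_1=\sqrt{c_2/2}$. For
$R\le c_1\sqrt{\log L}$, we have $L^{-c_2(\log R)/R^2}\le R^{-2}$, which gives the
first assertion. The second is the case $R=c_1\sqrt{\log L}$.
\qed

\medskip
It remains to treat the case in which $a_1$ is a constant times a square. Fix a real
number field $\K$. Call a sequence {\it expandable} if, for every $\tau>0$, it
differs by $O(\tau^n)$ from a finite sum $\sum_kR_k(n)\gamma_k^n$ with
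$R_k\in\K(z)$ and positive rational $\gamma_k$. Such sequences form a ring. The next
lemma is a variant of results in \cite{CZ1,CZ2} (see also \cite{KMN}). We include
its short proof.

\begin{lem}\label{lem:int}
Let $x$ be expandable and $\delta>0$. Suppose that, for $n$ in an infinite set $\cN$,
there are integers $p,q$ with $1\le q\le e^{o(n)}$ and $|x(n)-p/q|\le e^{-\delta n}$.
Then $x$ has an integral part $h$, and $h(n)=p/q$ for all large $n\in\cN$.
\end{lem}

\begin{proof}
Up to a small sequence, $x$ equals $h=\sum_kR_k(n)\gamma_k^n$ with all
$\gamma_k\ge1$. We must show that $h\in\cF$, and may assume that $h\ne0$. For a
suitable nonzero $E\in\Z[z]$, we have $E(n)h(n)=\sum_{i=1}^s\lambda_i\mu_i(n)$. Here
$\lambda_i\in\K^*$, and the $\mu_i(n)=n^{e_i}\beta_i^n$ are distinct, with
$e_i\ge0$ and rational $\beta_i\ge1$. Any nontrivial linear combination of the
$\mu_i(n)$ is bounded away from $0$ for large $n$.

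Let $\cS$ consist of $\infty$ and the primes occurring in the $\beta_i$. Put
$X_0=E(n)p$ and $X_i=q\mu_i(n)$. The vector $(X_0,\dots,X_s)$ has height $e^{O(n)}$,
and $\prod_{v\in\cS}|X_i|_v\le e^{o(n)}$ for $i\ge1$. Apply Lemma~\ref{lem:ST} with
the coordinate forms, except that $X_0$ is replaced by $X_0-\sum\lambda_iX_i$ at
$\infty$. The double product is exponentially small, so a fixed nontrivial rational
linear relation holds for infinitely many $n\in\cN$. It must involve $X_0$, and so
reads $X_0=\sum\lambda_i'X_i$ with $\lambda_i'\in\Q$. Then
$\sum(\lambda_i-\lambda_i')\mu_i(n)\to0$ along these $n$. Hence
$\lambda_i=\lambda_i'\in\Q$, and $\sum\lambda_iX_i\in\Z$ for infinitely many $n$.

Suppose that a prime $v$ divides the denominator of some $\beta_i$, say $\beta_1$.
Then $|X_1|_v\ge2^ne^{-o(n)}$, while $|\sum\lambda_iX_i|_v\le1$. This is impossible
if $s=1$. If $s\ge2$, apply Lemma~\ref{lem:ST} to $(X_1,\dots,X_s)$ with the coordinate
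forms, replacing $X_1$ by $\sum\lambda_iX_i$ at $v$. The double product is at most
$2^{-n}e^{o(n)}$. So a nontrivial combination of the $\mu_i(n)$ vanishes infinitely
often, which is again impossible.

Thus $h\in\cF$. Finally, $h(n)$ and $p/q$ are exponentially close and have
denominators $e^{o(n)}$, so they coincide for large $n\in\cN$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
In case (ii), $a_1$ has roots of odd order. At one with largest real part,
$\rho(z)=a_1(z+1)/a_1(z)$ has odd order. Hence $f$ is admissible, with
$u(n)=a_1(n)b_1^n$, and Theorem~\ref{thm:rate} applies. Also, $\sqrt{f(2n+j)}$ has no
integral part, since its leading coefficient would be a square root of
$a_1(2z+j)b_1^j$ in $\Q(z)$. So (H$^*$) holds.

In case (i), suppose that $r(n)$ does not tend to infinity. Replacing $f(n)$ by
$f(2n)$ or $f(2n+1)$, we may assume that $b_1$ is a square and that $r(n)=r$ on an
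infinite set $\cN$. We show that $x_0=\sqrt f$ has a finite or periodic expansion
over $\cF$. Write $a_1=cA^2$ with $c\in\Q$ and $A\in\Q[z]$, and take $\K=\Q(\sqrt c)$.
By the binomial and geometric series, $(P+\sqrt f)/Q$ is expandable for all
$P,Q\in\cF$ with $Q\ne0$.

If $r=0$, Lemma~\ref{lem:int} gives $h\in\cF$ with $h(n)=\sqrt{f(n)}$ infinitely
often. Then $f=h^2$, and the expansion is finite.

Let $r\ge1$, so that $\sqrt{f(n)}$ is irrational on $\cN$. As long as the integral
parts exist, we have $x_i=(P_i+\sqrt f)/Q_i$, where
$$
P_0=0,\quad Q_0=1,\quad P_{i+1}=h_iQ_i-P_i,\quad Q_{i+1}=(f-P_{i+1}^2)/Q_i .
$$
By induction, $P_i$ and $Q_i$ lie in $\cF$, and $Q_i$ is nonzero and divides
$f-P_i^2$. In particular, $x_i$ is expandable.

Let $d_k(n)$ and $\xi_k(n)$ be the ordinary partial and complete quotients of
$\sqrt{f(n)}$. Shrinking $\cN$, we may assume that each $(\log d_k(n))/n$ converges.
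Let $0=k_0<k_1<\cdots$ be the indices for which the limit is positive. They include
all multiples of $r$. We claim that every $x_i$ is defined, and that for large
$n\in\cN$
\begin{equation}\label{eq:track}
x_i(n)=\sigma\xi_{k_i}(n)+\sigma',
\end{equation}
where $\sigma\ne0$ and $\sigma'$ are rationals of height $e^{o(n)}$.

This is clear for $i=0$. Assume it for $i$, and let
$p/q=[d_{k_i},\dots,d_{k_{i+1}-1}]$. Then $q\le e^{o(n)}$ and, for some integer
$0\le q'\le q$,
$$
x_i(n)-\Bigl(\sigma\frac pq+\sigma'\Bigr)=\frac{\pm\sigma}{q(q\xi_{k_{i+1}}(n)+q')}.
$$
The right side is exponentially small. By Lemma~\ref{lem:int}, $h_i$ exists and
$h_i(n)=\sigma p/q+\sigma'$. Taking reciprocals gives \eqref{eq:track} for $i+1$.

Choose $s$ with $k_s=r$. Since $\xi_r(n)=\sqrt{f(n)}+d_0(n)$, comparing irrational
parts in \eqref{eq:track} gives $Q_s(n)=1/\sigma$. So $|Q_s(n)|\le e^{o(n)}$ on $\cN$.
Therefore $Q=Q_s$ lies in $\Q(z)^*$ and is a unit of $\cF$. It follows that
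$h_s=(P_s+h_0)/Q$, that $x_{s+1}=Qx_1$, and then that
$$
x_{s+i}=Q^{(-1)^{i-1}}x_i\qquad(i\ge1).
$$
If $s$ is odd, this gives $x_{2s+1}=x_1$.

If $s$ is even, put $y_i=-1/\overline{x}_{i+1}$, where the bar changes the sign of
$\sqrt f$. Then $y_0=h_0+\sqrt f$, and $y_i=h_i+1/y_{i-1}$ for $i\ge1$. Every $h_i$
grows exponentially in absolute value, hence so does every $y_i$. The expansion of
$y_s$ over $\cF$ therefore begins with $h_s,h_{s-1},\dots,h_1$. But $y_s=y_0/Q$, whose
expansion is $2h_0/Q,\ Qh_1,\ h_2/Q,\dots$. Comparing the terms of index $s/2$, we find
$h_{s/2}=Q^{\pm1}h_{s/2}$. So $Q=1$ and $x_{s+1}=x_1$.

In both cases the expansion is periodic, contrary to (H$^*$).
\qed

\section{Comments and Remarks}

The exceptional set in Theorem~\ref{thm:rate} cannot be removed. Indeed, the example
$n4^n+1$ shows that, for fixed $R$, the exponent of $L$ cannot in general be taken
below $1/2$. We do not know whether every exponent above $1/2$ is valid.

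For $f(n)=n!+1$, a proof that $r(n)\to\infty$ without exceptions would show that the
Brocard--Ramanujan equation $n!+1=x^2$ has finitely many solutions. The main result
of \cite{BPZ} bounds the number of $n\le L$ with $r(n)=0$ by $O(L^{33/34})$.
Theorem~\ref{thm:rate} gives a power saving, though a smaller one, for every fixed
value of $r(n)$.

Our bounds do not depend on the position of the interval. Thus, for an admissible
sequence of integers and $R\ge2$, the gaps between the $n$ with $r(n)>R$ are at most
$\exp(O(R^2))$.

Theorem~\ref{thm:roth} also applies to the Pell equation $X^2-f(n)Y^2=\pm1$. A
solution in positive integers with $Y\le f(n)^A$ satisfies \eqref{eq:roth} with
$\eps=1/(2A+2)$. So, for every $A>0$, the fundamental solution exceeds $f(n)^A$ for
almost all $n$.

Finally, the bound $\sqrt{\log n}$ is presumably far below the true size of $r(n)$.
It is imposed by the dimension $M$ in Lemma~\ref{lem:pattern}, which is exponential in
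$m$ and must stay below a power of $N$. Condition (c) is essential to that lemma, so
the method gives no rate in case (i) of Theorem~\ref{thm:main}, where our result is
ineffective.

\end{document}
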